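\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title{Subnormalizers and the index of the Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\spr(G)$ be the proportion of pairs $(x,y)$ of elements of a finite group $G$ for which $\langle x\rangle$ is subnormal in $\langle x,y\rangle$. Gheri showed that $\spr(G)\le 1/6$ when $G$ is nonsolvable. We prove that every finite group satisfies $\spr(G)\le |G:F(G)|^{-1/3}$, and that $1/3$ cannot be replaced by $0.39$. We deduce that a nonsolvable group has $\spr(G)\le 2/15$, unless it is isomorphic to $A_5$ modulo its hypercenter.
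\end{abstract}

\maketitle

\section{Introduction}

Results on random pairs of elements of a finite group $G$ are often of one of two kinds. Some give a threshold above which $G$ has a certain property: for example, $G$ is abelian if its commuting probability exceeds $5/8$ \cite{Gu}. Others control $G$ whatever the value of the probability: R.M.~Guralnick and G.R.~Robinson \cite{GR} showed that the commuting probability is at most $|G:F(G)|^{-1/2}$, where $F(G)$ is the Fitting subgroup.

We consider the invariant introduced by P.~Gheri in \cite{Gh1}. For $x\in G$, let $S_G(x)$ be the set of all $y\in G$ such that $\langle x\rangle$ is subnormal in $\langle x,y\rangle$, and put
\[
\spr_G(x)=\frac{|S_G(x)|}{|G|},\qquad \spr(G)=\frac1{|G|}\sum_{x\in G}\spr_G(x).
\]
Two sharp thresholds are known. The group $G$ is nilpotent if $\spr(G)>2/3$ \cite{Gh1}, and solvable if $\spr(G)>1/6$ \cite{Gh2}. Our main result is of the second kind.

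\begin{teo}\label{main}
Every finite group $G$ satisfies
\[
\spr(G)\le |G:F(G)|^{-1/3}.
\]
The statement is false if $1/3$ is replaced by any number greater than $\log 9/\log 288\approx 0.388$.
\end{teo}

We do not determine the best exponent within this range. The theorem reduces the study of large values of $\spr(G)$ to a few small groups, and gives the following sharpening of the main theorem of \cite{Gh2}. Here $R(G)$ is the solvable radical and $Z_\infty(G)$ is the hypercenter.

\begin{cor}\label{gap}
Let $G$ be a finite nonsolvable group.
\begin{itemize}
\item[i)] If $G/Z_\infty(G)\simeq A_5$, then $\spr(G)=1/6$. Otherwise $\spr(G)\le 2/15$.
\item[ii)] If $G/R(G)$ is isomorphic to neither $A_5$ nor $S_5$, then $\spr(G)\le 2/21$.
\end{itemize}
The two bounds are attained by $S_5$ and $PSL_2(7)$ respectively.
\end{cor}

The probability $\dn(G)$ that two random elements generate a nilpotent subgroup is at most $\spr(G)$. Its thresholds for nilpotence and solvability are $1/2$ (Guralnick and J.S.~Wilson \cite{GW}) and $1/12$ (A.~Lucchini \cite{Lu}), and it follows from Wilson's work \cite{Wi} that $\dn(G)\to0$ as $|G:F(G)|\to\infty$. Theorem \ref{main} gives $|G:F(G)|\le \dn(G)^{-3}$. We know of no earlier polynomial bound for this index in terms of either $\dn(G)$ or $\spr(G)$.

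As in \cite{Gh2}, the starting point is C.~Casolo's formula for the order of the subnormalizer of a $p$-subgroup \cite{Ca2}. We prove a counting version of it for cosets of a normal subgroup. This version can be applied to one prime after another, and so it reaches elements of arbitrary order. The proof depends on the classification of finite simple groups, except when $G$ is solvable. It does not use the theorem of \cite{Gh2}.

Apart from free groups and algebraic groups, our groups are finite. For a set of primes $\pi$, a subscript $\pi$ denotes the $\pi$-part of an integer, of a group element or of a nilpotent group.

\section{Outline of the proof}\label{outline}

The subgroup $\langle x\rangle$ is subnormal in $\langle x,y\rangle$ exactly when $x\in F(\langle x,y\rangle)$, that is, when the conjugates of $x$ by the powers of $y$ generate a nilpotent group. More generally, for $\mathbf x=(x_1,\dots,x_k)$ we set
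\[
K=K(\mathbf x,y)=\langle x_j^{y^i}\mid 1\le j\le k,\ i\in\mathbb Z\rangle ,
\]
and we call $(\mathbf x,y)$ \emph{good} if $K$ is nilpotent. In that case the Sylow subgroup $K_r$ is obtained in the same way from the $r$-parts of the $x_j$.

The proof has three steps.

\medskip
\noindent\textit{Step 1.} We first deal with the solvable radical. For a solvable normal section $X$ of $G$ and $x\in G$, let
\[
\varphi_X(x)=\prod_V |V:C_V(x_{p'})|^{-1},
\]
where $V$ runs over the factors of a $G$-chief series of $X$ and $p$ is the prime dividing $|V|$. This is a class function. It is constant on the cosets of $F(G)$, because $F(G)$ centralizes every chief factor.

\begin{prop}\label{solv}
Let $R$ be a solvable normal subgroup of $G$.
\begin{itemize}
\item[i)] For every $x\in G$ we have $\spr_G(x)\le\varphi_R(x)\spr_{G/R}(xR)$.
\item[ii)] The mean of $\varphi_R$ on any coset of $R$ is at most $|R:F(R)|^{-1/3}$.
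\end{itemize}
In particular, $\spr(G)\le |R:F(R)|^{-1/3}\spr(G/R)$.
\end{prop}

\noindent\textit{Step 2.} We then count good tuples in cosets of a simple group. Let $N\unlhd G$, let $k\geq 1$ and fix cosets $X_1,\dots,X_k,Y$ of $N$. We call an element $(\mathbf x,y)$ of $X_1\times\dots\times X_k\times Y$ a \emph{lift}. The image $\bar K$ of $K(\mathbf x,y)$ in $G/N$ is the same for all lifts. We define the \emph{cost} of a set $\mathcal E$ of lifts to be
\[
\left(|\mathcal E|/|N|\right)^{1/k}.
\]
The cost of a union is at most the sum of the costs.

For a nonabelian simple group $L$, let $o(L)$ be the largest order of a nilpotent subgroup of $\Out(L)$, and put
\[
B(L)=\left(\frac{|L|^2}{2\,o(L)}\right)^{1/3}.
\]

\begin{prop}\label{simple}
Let $L$ be a nonabelian simple group, fix any $k+1$ cosets of $L$ in $\Aut(L)$, and let $\beta$ be the cost of the set of good lifts. If $L\not\simeq A_5$, then $\beta\le B(L)$. If $L\simeq A_5$, then $\beta\le 10$ for $k=1$ and $\beta\le 8$ for $k\ge2$.
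\end{prop}

\noindent\textit{Step 3.} When $R(G)=1$, an orbit of length $k$ of $\langle x,y\rangle$ on the simple factors of the socle gives rise to a $(k+1)$-tuple as in Step 2. This allows us to conclude by induction.

\section{Solvable normal subgroups}

In this section we prove Proposition \ref{solv}. Part (i) is an analogue, for arbitrary elements, of Casolo's formula for $p$-solvable groups \cite{Ca1}. For part (ii) we compare consecutive terms of the Fitting series, an idea used for the commuting probability in \cite{GR}.

\begin{proof}[Proof of Proposition \ref{solv}(i)]
By induction we may assume that $R=V$ is a minimal normal $p$-subgroup. Let $(x,y_0)$ be good, and set $a=x_{p'}$ and $Q=K(a,y_0)$. We must show that $(x,y)$ is good for at most $|C_V(a)|$ elements $y\in Vy_0$.

For such a $y$, the group $K(a,y)$ is a complement to $V$ in $VQ$, so it equals $Q^v$ for some $v\in V$. Both $a$ and $a^v$ lie in $Q^v$, and they agree modulo $V$. Hence $v\in C_V(a)$, which leaves $|C_V(a):C_V(Q)|$ possibilities for $Q^v$. Each of them is normalized by at most $|N_V(Q^v)|=|C_V(Q)|$ elements of $Vy_0$.
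\end{proof}

Write $n(C,V)$ for the number of orbits of a group $C$ on a set $V$. If $g$ is any permutation of $V$, each $v\in V$ is fixed by $cg$ for at most $|C_v|$ elements $c\in C$. Therefore
\begin{equation}\label{burnside}
\frac1{|C|}\sum_{c\in C}|\mathrm{Fix}_V(cg)|\le n(C,V).
\end{equation}
The next lemma is an averaged form of the known fact that nilpotent linear groups have large orbits (see \cite{Is}).

\begin{lem}\label{orbits}
Let $C$ be a nilpotent group and $V$ a finite faithful completely reducible $C$-module, possibly of mixed characteristic. Then $n(C,V)\le |V|\,|C|^{-1/2}$.
\end{lem}

\begin{proof}
Complete reducibility means here that $C_p$ acts trivially on $V_p$ for all $p$, so it passes to subgroups. We use induction on $|V|$. If $V=W\oplus W'$ with nonzero submodules $W,W'$, and $H=C_C(W')$, then
\begin{equation}\label{sum}
n(C,V)\le n(H,W)\,n(C/H,W'),
\end{equation}
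and induction applies. So let $V$ be irreducible.

Suppose that $V$ is primitive. Then all abelian normal subgroups of $C$ are cyclic. By \cite[Corollary 1.3]{MW}, $C$ has a cyclic normal subgroup $Z$, of order $z$ say, such that either $C=Z$, or $C$ is nonabelian, $|C:Z|=2$ and $4\mid z$. Since $Z$ acts semiregularly on $V\setminus\{0\}$, we have $|V|=tz+1$ and $n(C,V)\le t+1$ for some $t\ge1$. In the first case we use $(t+1)\sqrt z\le tz+1$. In the second we use $(t+1)\sqrt{2z}\le tz+1$. This fails only for $(z,t)=(4,1)$, which is impossible because $C$ is nonabelian.

Suppose that $V$ is imprimitive. Then $C$ has a normal subgroup $C_0$ of prime index $r$, and $V$ is a direct sum of $r$ subspaces permuted regularly by $C/C_0$. Let $W$ be one of them and $W'$ the sum of the others. Put $H=C_{C_0}(W')$, $D=C_0/H$ and $m=n(D,W')$, so that $m\ge2^{r-1}$. By (\ref{sum}), $n(C_0,V)\le m\,n(H,W)$.

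Let $g\in C\setminus C_0$ and $h\in H$. A fixed vector of $hg$ is determined by its component in $W$. This component is fixed by $(hg)^r$, which acts on $W$ as $hg^r$. By (\ref{burnside}), the mean number of fixed vectors on the coset $Hg$ is at most $n(H,W)$. Thus
\[
n(C,V)\le n(H,W)\,\frac{m+r-1}{r}.
\]
By induction applied to $H$, it suffices to prove that $(m+r-1)|D|^{1/2}\le \sqrt r\,|W'|$. Induction also gives $m|D|^{1/2}\le|W'|$, and $m+r-1\le m\sqrt r$ unless $r=m=2$.

In this last case $w=|W'|$ is odd, and we need $9|D|\le2w^2$. The group $D$ is transitive on $W'\setminus\{0\}$, so $W'$ is primitive and $|D|\le2(w-1)$. This suffices for $w\ge9$. For $w\in\{3,5,7\}$ we use $|D|\le w-1$.
\end{proof}

Let $1=F_0<F_1<\dots<F_t=R$ be the Fitting series of $R$, and write $\varphi_i=\varphi_{F_i/F_{i-1}}$. Note that $\varphi_i$ is constant on the cosets of $F_i$.

\begin{lem}\label{layer}
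For $1\le i<t$ and $x\in G$, the mean of $\varphi_i$ on $F_{i+1}x$ is at most $\big(|F_{i+1}:F_i|\,\varphi_{i+1}(x)\big)^{-1/2}$.
\end{lem}

\begin{proof}
Factoring out $F_{i-1}$, we may assume that $i=1$. We regard $\varphi_1$ as a function on $G/F_1$, and keep the letter $x$ for the image of $x$. Put $A=F_2/F_1$ and $C=\prod_rC_{A_r}(x_{r'})$. The group $C\langle x\rangle$ is nilpotent, and $|C|=|A|\varphi_2(x)$ by coprime action.

We claim that if $a\in A$ and $c\in C$ are uniform and independent, then $(cx)^a$ is uniform in $Ax$. Let $Z=\Omega_1(Z(A_r))\ne1$ for some prime $r$. By coprime action and induction on $|A|$, the claim holds modulo $Z$. Replace $(a,c)$ by $(az,c'c)$, with independent uniform $z\in Z$ and $c'\in C\cap Z$. This does not change the distribution, and it multiplies $(cx)^a$ by $c'z^{-1}z^{x^{-1}}$. The latter element is uniform in $Z$, because $Z=(C\cap Z)\times[Z,x_{r'}]$ and $x$ has no nontrivial fixed point on the second factor. This proves the claim. Hence $\varphi_1$ has the same mean on $Ax$ as on $Cx$.

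Let $V_p$ be the direct sum of the $p$-factors in a $G$-chief series of $F_1$, and let $V=\bigoplus_pV_p$. We make the nilpotent group $C\langle x\rangle$ act on $V$ by letting $g$ act on $V_p$ as $g_{p'}$. Then $\varphi_1(g)=|C_V(g)|/|V|$.

The group $A_r$ acts trivially on $V_r$ by conjugation. Also, the elements of $F_2$ that centralize all $G$-chief factors in $F_1$ form a nilpotent normal subgroup, so they lie in $F_1$. It follows that our action of $C$ on $V$ is faithful, and it is clearly completely reducible. The result now follows from (\ref{burnside}) and Lemma \ref{orbits}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{solv}(ii)]
For $1\le i<t$ put $g_i=\varphi_i^{2/3}\varphi_{i+1}^{1/3}$. Then $\varphi_R\le g_1\cdots g_{t-1}$. By Lemma \ref{layer} and concavity, the mean of $g_i$ on any coset of $F_{i+1}$ is at most $|F_{i+1}:F_i|^{-1/3}$. The functions $g_j$ with $j>i$ are constant on such a coset. We conclude by averaging successively over the cosets of $F_2,F_3,\dots,F_t$.
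\end{proof}

\section{The number of good lifts}

Let $N\unlhd G$ and $X_1,\dots,X_k,Y$ be as in Step 2. For $N=G$ and $k=1$, the following lemma is the consequence of Casolo's formula given in \cite[Lemma 4.1]{Gh2}. Our proof uses cancellation of chains in the style of R.~Kn\"orr and Robinson \cite{KR}.

\begin{lem}\label{casolo}
If $\bar K$ is an $r$-group for a prime $r$, then $K(\mathbf x,y)$ is an $r$-group for exactly $|N|\,|N|_r^k$ lifts.
\end{lem}

\begin{proof}
Write $\bar K=M/N$, and let $\mathcal P$ be the poset of $r$-subgroups $Q$ with $QN=M$. For a given lift, consider the members of $\mathcal P$ that contain all the $x_j$ and are normalized by $y$. If $K$ is an $r$-group, then $K$ is the least of them, and otherwise there are none. The Euler characteristic of this subposet is accordingly $1$ or $0$. So the number we want is
\begin{equation}\label{chains}
\sum_c(-1)^m|Q_0\cap N|^k\,|Y_c|,
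\end{equation}
where $c=(Q_0<\dots<Q_m)$ runs over the nonempty chains of $\mathcal P$, and a subscript $c$ denotes the elements normalizing every term of $c$.

Call $c$ \emph{normal} if each term normalizes all the earlier ones. If $c$ is not normal, let $Q_j$ be the first term that fails to do so, and put
\[
Q^*=Q_j\cap\bigcap_{i<j}N_G(Q_i).
\]
Then $Q_{j-1}\le Q^*<Q_j$. If $Q^*\ne Q_{j-1}$, insert $Q^*$ into $c$. If $Q^*=Q_{j-1}$, then $j\ge2$, and we delete $Q_{j-1}$. In the latter case $Q_{j-1}$ is self-normalizing in the $r$-group $Q_j\cap\bigcap_{i<j-1}N_G(Q_i)$, and hence equal to it. So the two operations are inverse to each other. They preserve $Q_0$ and $Y_c$, and therefore the nonnormal chains cancel in (\ref{chains}).

The sum of $|Y_c|$ over an $N$-orbit of chains is $|N|$ if $Y$ stabilizes the orbit, and $0$ otherwise. Let $c$ be normal, so that $Q_m\unlhd M_c=Q_mN_c$. If $Q_m$ is not a Sylow $r$-subgroup of $M_c$, append one to $c$. The choice is unique up to $N_c$-conjugacy. If $Q_m$ is Sylow in $M_c$ and $m\ge1$, delete it to obtain a chain $c'$. Then $Q_m$ is Sylow in its normalizer in $M_{c'}$, and hence in $M_{c'}$.

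These operations pair off $N$-orbits of normal chains, compatibly with the action of $Y$, and paired orbits cancel. There remains one orbit, formed by the Sylow $r$-subgroups of $M$. It contributes $|N|\,|N|_r^k$.
\end{proof}

\begin{lem}\label{peel}
Let $r_1,\dots,r_s$ be the primes dividing $|G|$, in any order. Let $N_1,\dots,N_s\le N$ be normal subgroups of $G$, with $N_i=N$ whenever $r_i$ divides $|\bar K|$. Let $\mathcal E$ be a set of good lifts. Suppose that each of them satisfies $K_{r_i}\le N_i$ whenever $r_i\nmid|\bar K|$, and
\[
\prod_{i=1}^s\big|C_{N_i}(K_{r_1}\cdots K_{r_{i-1}})\big|_{r_i}\le b .
\]
Then $\mathcal E$ has cost at most $b$.
\end{lem}

\begin{proof}
Let $X_{ij}$ be the $r_i$-part of $X_j\in G/N$ if $r_i$ divides $|\bar K|$, and let $X_{ij}=N_i$ otherwise. Let $\mathcal F_i$ consist of the tuples $(\mathbf a_1,\dots,\mathbf a_i,y)$, with $\mathbf a_h\in\prod_jX_{hj}$ and $y\in Y$, such that each $A_h=K(\mathbf a_h,y)$ is an $r_h$-group and the $A_h$ centralize one another. Give such a tuple the weight
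\[
\prod_{h\le i}|C_{N_h}(A_1\cdots A_{h-1})|_{r_h}^{-k}.
\]
Taking primary parts embeds $\mathcal E$ in $\mathcal F_s$, with all weights at least $b^{-k}$. The set $\mathcal F_0=Y$ has total weight $|N|$. So it is enough to show that the total weight of $\mathcal F_i$ is at most that of $\mathcal F_{i-1}$.

Given a member of $\mathcal F_{i-1}$, put $A=A_1\cdots A_{i-1}$ and $C=C_{N_i}(A)$. Replacing $y$ by another element of $Cy$ changes none of the $A_h$. This partitions $\mathcal F_{i-1}$ into blocks, and the block of our tuple has $|C|$ members, all of the same weight.

In an extension of one of these members to $\mathcal F_i$, the $j$th entry of $\mathbf a_i$ lies in $X_{ij}\cap C_G(A)$. This set is empty or a coset of $C$. By Lemma \ref{casolo}, applied to $C\unlhd N_G(A)$, the block has at most $|C|\,|C|_{r_i}^k$ extensions. Extending multiplies the weight by $|C|_{r_i}^{-k}$, and the result follows.
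\end{proof}

The lemma will be used together with three remarks. Once the primes have been ordered, $n_{>r}$ denotes the part of the integer $n$ made up of the primes that come after $r$, and $n_{\ge r}=n_rn_{>r}$.

\begin{oss}\label{first}
Consider good lifts for which $r$ is the first prime dividing $|K|$. If for each of them $K_r$ contains an element $z$ with $|C_N(z)|_{>r}\le c$, then they have cost at most $|N|_r\,c$. To see this, take $N_i=1$ for the primes before $r$ and $N_i=N$ for the others. When $r$ is the last prime, the lifts with $K=1$ may be included.
\end{oss}

\begin{oss}\label{geom}
If $r$ runs over some odd prime divisors of $n$, then $\sum_r n_{\ge r}\le\frac32n$, by comparison with a geometric series. If all these primes are at least $5$, the sum is at most $\frac54n$.
\end{oss}

\begin{oss}\label{local}
Suppose that $G$ acts on a set, and that an $N$-invariant set $\mathcal E$ of lifts is mapped $N$-equivariantly onto a single $N$-orbit. Suppose also that the entries of each lift fix its image. Then the fibre over a point $\omega$ has $|\mathcal E|/|N:N_\omega|$ elements, and it consists of lifts with respect to $N_\omega\unlhd G_\omega$. So the cost of $\mathcal E$ equals the cost of this fibre, computed in the stabilizer.
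\end{oss}

\section{Simple groups}

Here we prove Proposition \ref{simple}, one family at a time.

\subsection{Alternating groups}

Let $L=A_n$ with $n\ge7$, so that $\bar K$ is a $2$-group. We order the odd primes as $r_1,r_2,\dots$ and put $2$ last. For a good lift, let $\Omega_i$ be the set of points fixed by $K_{r_1}\cdots K_{r_{i-1}}$ and moved by $K_{r_i}$. Let $\Omega_0$ be the set of remaining points. Write $|\Omega_i|=r_im_i$ and $|\Omega_0|=n_0$.

The centralizer of $K_{r_i}$ in $\mathrm{Sym}(\Omega_i)$ permutes the at most $m_i$ orbits of $K_{r_i}$, and the kernel of this action is an $r_i$-group. So the $r_i'$-part of its order divides $m_i!$. Moreover $|\mathrm{Sym}(\Omega_i)|_{r_i}=(r_i^{m_i}m_i!)_{r_i}$.

Fix the sizes of the parts. By Remark \ref{local} we may work in the stabilizer of the ordered partition. For an odd prime $r_i$, let $N_i$ consist of the even permutations in this stabilizer that are supported on $\Omega_1\cup\dots\cup\Omega_i$. Lemma \ref{peel} bounds the cost by
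\[
\max(1,2^{n_0-2})\prod_ir_i^{m_i}m_i!.
\]
Let $t_n$ be the sum of these numbers over all choices of the sizes, so that $\beta\le t_n$. We have $t_7=74$, $t_8=138$ and $t_9=416$, while $B(A_n)$ exceeds $116$, $466$ and $2019$ respectively.

The terms with $n_0>0$ add up to at most $2t_{n-1}$. Those with $n_0=0$ add up to at most $nt_{n-3}$, as one sees by lowering the last nonzero $m_i$ by one. Now $B(A_n)=n^{2/3}B(A_{n-1})$, and for $n\ge10$ we have
\[
2n^{-2/3}+n\big(n(n-1)(n-2)\big)^{-2/3}<1 .
\]
Hence $t_n\le B(A_n)$ by induction.

\subsection{The groups $PSL_2(q)$}\label{rankone}

Let $q=p^f$ and $d=(2,q-1)$. Then $B(L)^3=q^2(q^2-1)^2/(2d^3f)$, so $4q\le B(L)$ for $q=8$ and for $q\ge11$.

Suppose that an odd prime $r$ divides $|\bar K|$. Then $q=q_0^r$, and $K_r$ contains an element $z$ in the coset of a field automorphism of order $r$. By the Lang--Steinberg theorem, $|C_L(z)|$ divides $|PSL_2(q_0)|$. We put $r$ first and use Remark \ref{first}. If $r\ne p$, we get $\beta\le rq_0^3\le3q$. If $r=p$, then $q\ge27$ and $\beta\le q^{5/3}/2\le B(L)$.

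Now let $\bar K$ be a $2$-group, and put $2$ last. The centralizer of an element of odd prime order $r$ in $L$ contains a Sylow $r$-subgroup, and has order $q$ or $(q\pm1)/d$. Remarks \ref{first} and \ref{geom} give $\beta\le (q+1)+q+\frac32q$ for odd $q$, and $\beta\le q+3q$ for even $q$. Thus $\beta\le4q$. For $q=7$ and $q=9$, Remark \ref{first} gives more precisely
\[
\beta\le7+3+8<19<B(L),\qquad \beta\le5+9+8<25<B(L).
\]

For $L=A_5$ it gives $\beta^k\le3^k+4^k+5^k$, which is at most $8^k$ when $k\ge2$. Let $k=1$. If $\bar K=1$, then $K$ has prime power order, and Lemma \ref{casolo} yields $\beta=3+4+5-2=10$. If $\bar K\ne1$, then $K_5=1$ and $\beta\le3+4$. The same argument shows that $\beta\le 3+7+8-2=16$ for $L=PSL_2(7)$ and $k=1$, with equality when $\bar K=1$.

\subsection{Groups of Lie type: a general bound}

Let $L$ be of Lie type over $\mathbb F_q$, with $q=p^f$. We assume that $L$ is not the Tits group and is not isomorphic to a group already treated. For the Suzuki and Ree groups, $q$ is an odd power of $p$.

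Let $\ell$ be the rank of the ambient algebraic group, and let $d$ be the index of $L$ in its group of inner-diagonal automorphisms. The order formula expresses $d|L|$ as a polynomial in $q$. Let $\delta$ be its degree, and write $|L|_p=q^\nu$. We have $d|L|\ge\theta q^\delta$, where $\theta=0.57$ for $q=2$ and $\theta=0.84$ otherwise. Also $o(L)\le3df$; for $P\Omega_8^+(q)$, note that $\Out(L)$ is $S_4\times C_f$ or $S_3\times C_f$. So it suffices to prove that
\begin{equation}\label{target}
\Lambda:=\frac{d\beta}{q^\nu}\le\frac{q^{2\delta/3-\nu}}{\kappa},\qquad\text{where }
\kappa=\begin{cases}2.7&\text{if }q=2,\\ 2.05f^{1/3}&\text{if }q\ge3.\end{cases}
\end{equation}
The facts on centralizers that we state below are standard. See \cite[Chapter 4]{GLS} in general, \cite[Chapter 3]{BG} for the classical groups, and \cite{DM,Sh} for ${}^3D_4(q)$ and ${}^2F_4(q)$.

Let $\pi$ be the set of prime divisors of $q^2-1$, and let $\rho$ be the set of primes not dividing $q(q^2-1)$. Every prime in $\rho$ is at least $5$.

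Suppose that some $r\in\rho$ divides $|\bar K|$. Then $q=q_0^r\ge32$, and some $z\in K_r$ is a field automorphism of order $r$ modulo inner-diagonal automorphisms. By the Lang--Steinberg theorem, $C_L(z)$ embeds in the adjoint group of the same type over $\mathbb F_{q_0}$, which has order at most $q^{\delta/r}$. Passing from $q_0$ to $q$ multiplies the $r$-part of each of the at most $\ell$ factors prime to $p$ in the order formula by at most $r$. We put $r$ first. Since $r\le q^{1/2}$ and $\delta\ge5\ell/2\ge5$, Remark \ref{first} gives
\[
\beta\le r^\ell q^{\delta/r}\le q^{2\delta/5}.
\]
Moreover $d\kappa\le2^\ell q^{1/2}\le q^{\delta/5}$, and (\ref{target}) follows.

From now on we may therefore assume that $K_\rho\le L$. We put the primes of $\rho$ first, then the odd primes of $\pi$, then $2$ if $q$ is odd, and finally $p$. Let $M_1$ be the largest value of $|C_L(z)|_p$ for $z\in\Aut(L)$ of odd prime order in $\pi$. For odd $q$, let $M_2$ be the corresponding maximum over involutions, and for even $q$ put $M_2=0$. Let $\beta_\rho$ be the cost of the set of good lifts with $K_\rho\ne1$. Lemma \ref{peel} gives the two bounds
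\begin{align}
\beta&\le|L|_p+|L|_2M_2+|L|_\pi M_1+\beta_\rho,\label{split}\\
\beta&\le|L|_p+|L|_\pi M+\beta_\rho,\qquad\text{where } M=\max(M_1,M_2).\label{merged}
\end{align}
We write $u=d|L|_\pi$. It is estimated from the order formula by means of
\[
(q^{2i}-1)_\pi=(q^2-1)\,i_\pi,\qquad (q^i\pm1)_\pi\le(q+1)\,i_\pi\quad(i\text{ odd}).
\]
Terms involving $u_2$ below come from $M_2$, and are to be omitted when $q$ is even.

\subsection{Classical groups of rank at least $3$}

We distinguish three types, as follows. In each case $\nu=h(n)$ and $M_1\le q^{h(n-1)}$.
\[
\begin{array}{llll}
\toprule
\text{type}&L&h(n)&M_2\le\\
\midrule
A&PSL_n^\varepsilon(q),\ n\ge4&n(n-1)/2&q^4\ (n=4),\quad q^{h(n-1)}\ (n\ge5)\\
BC&\Omega_{2n+1}(q),\ PSp_{2n}(q),\ n\ge3&n^2&q^{n^2-n}\\
D&P\Omega^\pm_{2n}(q),\ n\ge4&n(n-1)&q^{(n-1)^2}\\
\bottomrule
\end{array}
\]
As usual, the sign $-$ on a linear group denotes the unitary group, and $q$ is odd for $\Omega_{2n+1}(q)$. By the \emph{size} of a space we mean its dimension in type $A$, and the integer part of half its dimension in the other types.

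For $r\in\rho$, let $e$ be the order modulo $r$ of $\varepsilon q$ in type $A$, and of $q^2$ otherwise. Thus $e\ge3$ in type $A$, and $e\ge2$ always. We write $I(W)$ for the isometry group of a nondegenerate space $W$, or for $GL(W)$ in the linear case.

Suppose that an $r$-subgroup $Q$ of $I(W)$ has no nonzero fixed vector. Then $W$ has size $je$ for some $j$, its isometry type is determined by $r$ and $j$, and
\begin{equation}\label{block}
|I(W)|_r\,|C_{I(W)}(Q)|_{r'}\ \text{ divides }\ |GL_j^\pm(q^e)|,\qquad\text{where } q^e\equiv\pm1\pmod r.
\end{equation}
Indeed, if $z\in Z(Q)$ has order $r$, its centralizer in $I([W,z])$ is a product of groups $GL^\pm_{i}(q^e)$, and we can repeat the argument on $C_W(z)$. The statement on the $r$-part follows from the order formulas.

Let $b_m=\frac54\sum|GL_j^\pm(q^e)|_{\pi'}$, where the sum is over the triples $(j,e,\pm)$ with $je=m$ that arise in this way. Define $s_0=0$ and
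\[
s_n=\sum_{m=1}^n b_m\big(q^{h(n-m)}+s_{n-m}\big).
\]

\begin{lem}\label{rec}
For $n$ as in the table, $s_n\le3q^{h(n-1)}$ in type $A$, and $s_n\le4q^{h(n-1)}$ in the other types.
\end{lem}

\begin{proof}
We use induction on $n$ and the bound $|GL_j^\pm(t)|\le(1+t^{-1})t^{j^2}$.

In type $A$ we have
\begin{gather*}
b_3\le\tfrac54(q^2+q+1),\qquad b_4\le\tfrac54(q^2+1),\qquad b_5\le\tfrac52q^4,\\
b_6\le\tfrac54\big(q^3(q^2+q+1)+1\big)(q^4+q^2+1),\qquad b_m\le\tfrac{45}{32}\sum_{e\mid m,\ e\ge3}q^{m^2/e}.
\end{gather*}
Hence $b_3\le\frac94q^2$, and $b_m\le\frac32q^{h(m-1)}$ for $m\ge4$. This settles $s_4=b_3+b_4$. For $n\ge5$ we may assume that $q^{h(i)}+s_i\le\frac{17}8q^{h(i)}$ for all $i<n$. We have $h(n-1)-h(m-1)-h(n-m)=(m-1)(n-m)$. Separating the terms $m=3$, $3<m<n$ and $m=n$, we get
\[
\frac{s_n}{q^{h(n-1)}}\le\frac94\cdot\frac{17}8\cdot\frac18+\frac32\cdot\frac{17}8\cdot\frac17+\frac32<3.
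\]

In the other types the sign $+$ occurs only for odd $e$, and so
\begin{gather*}
b_2\le\tfrac54(q^2+1),\qquad b_3\le\tfrac52(q^2+1),\\
b_4\le\tfrac54\big(q^2(q^2+1)^2+q^4+1\big),\qquad b_m\le\tfrac{45}{16}\sum_{e\mid m,\ e\ge2}q^{m^2/e}.
\end{gather*}
Hence $b_2\le\frac{25}{16}q^2$, $b_3\le\frac{25}8q^2$, and $b_m\le2.3\,q^{(m-1)(m-2)}$ for $m\ge4$. In type $BC$ this gives $s_3=qb_2+b_3\le4q^4$. For $n\ge4$ we may assume that $q^{h(i)}+s_i\le2.6\,q^{h(i)}$ for all $i<n$. Now $h(n-1)-h(m-1)-h(n-m)=2(m-1)(n-m)$, and therefore
\[
\frac{s_n}{q^{h(n-1)}}\le\frac{25}{16}\cdot\frac{2.6}4+\frac{25}8\cdot\frac{2.6}{15}+2.3<4.\qedhere
\]
\end{proof}

\begin{lem}\label{rho}
If $L\ne P\Omega_8^+(q)$, then $\beta_\rho\le|L|_\pi s_n$. If $L=P\Omega_8^+(q)$, then $\beta_\rho\le4|L|_\pi q^{h(3)}$.
\end{lem}

\begin{proof}
Let $L\ne P\Omega_8^+(q)$, let $V$ be the natural module, and let $\Omega\le I(V)$ be the quasisimple group covering $L$. We lift $K_\rho$ to a $\rho$-subgroup of $\Omega$. If $r_1,r_2,\dots$ are the relevant primes of $\rho$, put
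\[
V_i=[C_V(K_{r_1}\cdots K_{r_{i-1}}),K_{r_i}],\qquad V_0=C_V(K_\rho).
\]
These subspaces form a direct decomposition of $V$, which is orthogonal if there is a form.

The group $\Aut(L)$ acts on such ordered decompositions, the inverse-transpose map acting by passage to the dual decomposition. The entries of a lift fix its decomposition. Fix the sizes of the summands, and let $n_0<n$ be that of $V_0$. By Witt's lemma the decompositions that occur lie in one $I(V)$-orbit. This is also an $L$-orbit, because $I(V_i)$ maps onto $I(V)/\Omega$ whenever $i\ge1$ and $V_i\ne0$.

By Remark \ref{local} we may work in the stabilizer. For the prime $r_i$, let $N_i$ be the image of the group of elements of $\Omega$ that fix the decomposition and act trivially on $V_0$ and on all $V_j$ with $j>i$. Let $D_i$ be the group attached to $V_i$ in (\ref{block}). In the product of Lemma \ref{peel}:
\begin{itemize}
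\item the prime $r_i$ contributes at most $\prod_{j\le i}|D_j|_{r_i}$;
\item the primes of $\pi$ contribute at most $|L|_\pi$;
\item the prime $p$ contributes at most $q^{h(n_0)}\prod_j|D_j|_p$.
\end{itemize}
For the last point in type $D$ with $q$ even, note that $I(V_0)\not\le\Omega$ if $V_0\ne0$. The cost is therefore at most
\[
|L|_\pi\, q^{h(n_0)}\prod_i\big(|D_i|_{\pi'}\big)_{\ge r_i}.
\]
We now sum over the sizes. By Remark \ref{geom}, the decompositions whose nonzero summands $V_i$ with $i\ge1$ have sizes $m_1,\dots,m_t$, in this order, contribute at most $|L|_\pi b_{m_1}\cdots b_{m_t}q^{h(n_0)}$. The sum of these numbers is $|L|_\pi s_n$.

In $P\Omega_8^+(q)$ the Sylow $r$-subgroups with $r\in\rho$ are abelian. The centralizer of an element of order $r$ has order dividing $(q^3-1)(q-1)$, $(q^3+1)(q+1)$ or $q^2(q^2+1)(q^4-1)$, according to the order of $q$ modulo $r$. Remarks \ref{first} and \ref{geom} give $\beta_\rho\le2q^8\le4|L|_\pi q^6$.
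\end{proof}

We can now check (\ref{target}). A few small groups are postponed to Section \ref{small}.

\medskip
\noindent\textit{Type $A$, $n=4$, $q\ge4$.} We have $u\le(q+1)(q^2-1)^2\,6_\pi$, $u_2=2(q-\varepsilon)_2(q^2-1)_2^2$ and $s_4\le\frac54(2q^2+q+2)$. By (\ref{split}),
\[
\Lambda\le4+u_2q^{-2}+u(q^3+s_4)q^{-6}.
\]
This is less than $96$ for $q=4$, less than $285$ for $q=5$, and less than $12q^2$ for $q\ge7$. In each case it is at most $q^4/\kappa$.

\medskip
\noindent\textit{Type $A$, $n\ge5$.} By (\ref{merged}),
\[
\Lambda\le q+1+4q^{1-n}(q+1)^{\lceil n/2\rceil-1}(q^2-1)^{\lfloor n/2\rfloor}\big(n!/2^{\lfloor n/2\rfloor}\big)_\pi ,
\]
and the right side of (\ref{target}) is $q^{(n-1)(n+4)/6}/\kappa$. For $n=5$ our bound is less than $106$ if $q=3$, less than $1324$ if $q=4$, and at most $q+1+120(q+1)^2$ if $q\ge5$. These values suffice. For $q\ge3$, passing from $n$ to $n+1$ multiplies the bound by at most $q(n+1)/2$. It multiplies the right side of (\ref{target}) by the larger number $q^{(n+2)/3}$.

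For $q=2$ the bound is less than $414$ when $n=7$, and at most $3+4(2.6)^{n-1}$ when $n\ge8$. Again (\ref{target}) holds.

\medskip
\noindent\textit{Types $BC$ and $D$.} Put $U=(q^2-1)^n(n!)_\pi$ in type $BC$, and $U=(q^2-1)^n(n!)_\pi/(2,q-1)$ in type $D$. Then $u$ divides $U$. By (\ref{split}) it suffices to have, respectively,
\begin{align*}
2+5Uq^{1-2n}+U_2q^{-n}&\le q^{n(n+2)/3}/\kappa,\\
4+5Uq^{2-2n}+U_2q^{1-n}&\le q^{n(n+1)/3}/\kappa,
\end{align*}
where the terms in $U_2$ are omitted for even $q$. Passing from $n$ to $n+1$ multiplies the left sides by at most $n+1$ for even $q$, and by at most $\frac83(n+1)$ for odd $q$. The right sides grow by a larger factor, so only the least $n$ needs checking.

In type $BC$ with $n=3$, the left side is less than $62$ for $q=3$ and at most $30q+30$ for $q\ge4$. For $q=2$ we start from $n=4$, where it is less than $12$. In type $D$ with $n=4$, it is less than $23$ for $q=2$, less than $724$ for $q=3$, and at most $90q^2$ for $q\ge4$. All these values suffice. The closest case is type $D$ with $q=3$, where the right side exceeds $739$.

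\subsection{Groups of rank $2$ and exceptional groups}

Let $z\in L$ have order $r\in\rho$. In $PSL_3^\varepsilon(q)$, $PSp_4(q)$, $G_2(q)$, ${}^2B_2(q)$ and ${}^2G_2(q)$, the centralizer $C_L(z)$ is cyclic, of respective order
\[
\frac{q^2+\varepsilon q+1}d,\quad \frac{q^2+1}d,\quad q^2\pm q+1,\quad q\pm\sqrt{2q}+1,\quad q\pm\sqrt{3q}+1 .
\]
In ${}^3D_4(q)$ its order divides $(q^2\pm q+1)|SL_3^\pm(q)|$ or $q^4-q^2+1$. In all these groups $C_L(z)$ contains a Sylow $r$-subgroup, and Remarks \ref{first} and \ref{geom} give $d\beta_\rho\le q^\nu$. In ${}^2F_4(q)$ we have $|C_L(z)|_p\le q^2$, so $\beta_\rho\le|L|_{p'}q^2\le q^{16}$ by Lemma \ref{peel}.

Let $L=PSL_3^\varepsilon(q)$. Then $u\le3(q+1)(q^2-1)$ and $M_1\le q$. For odd $q$ we have $|L|_2\le2(q+1)^2$. Also $M_2\le q^{3/2}$, and $M_2\le q$ unless $q$ is an odd square. By (\ref{split}),
\[
\Lambda\le3q+7+6(q+1)^2M_2q^{-3},
\]
which is at most $q^{7/3}/\kappa$ for $q\ge7$.

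Let $L=PSp_4(q)$ with $q\ge4$. Then $u=d(q^2-1)^2$, $u_2\le8(q+1)^2$, $M_1\le q^{4/3}$ and $M_2\le q^2$. By (\ref{split}), $\Lambda\le d(q^{4/3}+8)\le q^{8/3}/\kappa$.

For the next five families we use (\ref{merged}). The last two columns show that (\ref{target}) holds.
\[
\begin{array}{lllll}
\toprule
L&u\le&M\le&\Lambda\le&2\delta/3-\nu\\
\midrule
G_2(q),\ q\ge3&3(q^2-1)^2&q^3&3q+2&10/3\\
{}^2B_2(q),\ q\ge8&q-1&q^{2/3}&3&4/3\\
{}^2G_2(q),\ q\ge27&q^2-1&q&3&5/3\\
{}^3D_4(q)&9(q^2-1)^2&q^6&4&20/3\\
{}^2F_4(q),\ q\ge8&3(q^2-1)^2&q^4&q^4+2&16/3\\
\bottomrule
\end{array}
\]

Finally let $L$ be $F_4(q)$, $E_6^\pm(q)$, $E_7(q)$ or $E_8(q)$, and let $W$ be the Weyl group of the algebraic group. Then $M$ is at most $q^{16}$, $q^{24}$, $q^{36}$, $q^{64}$ respectively. Thus $M\le q^{\nu-2\ell}$, while $u\le q^{2\ell}|W|_\pi$.

The centralizer of $z$ in the simply connected algebraic group is a Levi subgroup, or has type $A_4A_4$ in $E_8$. Since $r\nmid q^2-1$, in the first case its center has dimension at least $2$. So the centralizer has at most $\nu_1=4,12,20,36$ positive roots respectively, and $d|C_L(z)|\le q^{2\nu_1}(q+1)^\ell$.

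A Sylow $r$-subgroup normalizes a maximal torus. Hence $|L|_r\le w(q+1)^\ell$, with $w=1,5,7,25$ respectively. At most $\log_5|L|_{p'}\le(\nu+\ell)q/4$ primes of $\rho$ divide $|L|$. By (\ref{merged}) and Remark \ref{first},
\[
\Lambda\le3+|W|_\pi+\tfrac14w(\nu+\ell)(q+1)^{2\ell}q^{2\nu_1-\nu+1}.
\]
The last term is at most $2$, $7000q$, $140$, $1$ respectively, and $|W|_\pi=|W|_3$ when $q=2$. As $2\delta/3-\nu$ equals $32/3$, $16$, $77/3$, $136/3$, inequality (\ref{target}) follows.

\subsection{The remaining groups of Lie type}\label{small}

For twelve of the fourteen groups left, we insert the values of $|L|_p$, $|L|_\pi$ and $M$ into (\ref{merged}). In the first eight rows below, $\beta_\rho$ is bounded by Remark \ref{first}, using the centralizer orders in \cite{At}. In the last four it is bounded by Lemma \ref{rho}.
\[
\begin{array}{llr}
\toprule
L&\beta\le&B(L)>\\
\midrule
PSL_3(3)&27+16\cdot3+13=88&199\\
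PSU_3(3)&27+32\cdot3+7=130&209\\
PSL_3(4)&64+45\cdot4+7=251&323\\
PSU_3(4)&64+75\cdot4+13=377&786\\
PSL_3(5)&125+96\cdot5+31=636&3258\\
PSU_3(5)&125+144\cdot5+7=852&1383\\
PSU_5(2)&2^{10}+243\cdot2^6+(15+11)=16602&36000\\
PSU_6(2)&2^{15}+729\cdot2^{10}+(30+7+11)=779312&2\cdot10^6\\
PSL_4(3)&729+128\cdot(81+29)=14809&16600\\
PSL_5(2)&2^{10}+9\cdot4\cdot2^6=3328&29000\\
PSL_6(2)&2^{15}+81\cdot4\cdot2^{10}=364544&4\cdot10^6\\
PSp_6(2)&2^9+81\cdot5\cdot2^4=6992&10000\\
\bottomrule
\end{array}
\]

For the other two groups $\Out(L)$ is a $2$-group, and we take the primes in decreasing order. For $PSU_4(3)$, Remark \ref{first} gives
\[
\beta\le7+5+729\cdot8+128=5972<8700<B(L).
\]

Let $L=PSU_4(2)\simeq PSp_4(3)$. Its elements of order $3$ have centralizers of order $54$, $108$ or $648$. Those of the last kind generate a single class of subgroups, with centralizer $GU_3(2)$. Suppose that $K_3\ne1$ and $|C_L(K_3)|_2>4$, and take $z\in Z(K_3)$ of order $3$. Then $C_L(z)\simeq GU_3(2)$, and $K_3$ centralizes a Sylow $2$-subgroup of this group. This forces $K_3=\langle z\rangle$. By Remark \ref{local} and Lemma \ref{peel}, with $N_i=\langle z\rangle$ for the prime $3$, these lifts have cost at most $3\cdot8$. Applying Remark \ref{first} to the others, we get
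\[
\beta\le24+5+81\cdot4+64=417<551<B(L).
\]

\subsection{Sporadic groups}

Let $L$ be a sporadic group or the Tits group, so that $|\Out(L)|\le2$. We take the primes in decreasing order. Remark \ref{first} gives
\[
\beta\le|L|_2+\sum_{r}|L|_r\,c_r .
\]
Here $r$ runs over the odd prime divisors of $|L|$, and $c_r$ is the maximum, over $z\in L$ of order $r$, of the part of $|C_L(z)|$ made up of primes smaller than $r$. The centralizer orders in \cite{At} show that this sum is less than $B(L)$ in every case, by a wide margin. For instance, for $M_{11}$, $M_{12}$ and $J_2$ it equals $50$, $193$ and $651$, while $B(L)$ exceeds $315$, $1300$ and $4500$.

This finishes the proof of Proposition \ref{simple}.

\section{Proof of the main results}

For a nonabelian simple group $L$, put $v(L)=4/5$ if $L\simeq A_5$ and $v(L)=1$ otherwise, and let
\[
\lambda(L)=\big((1+v(L))\,o(L)\,|L|\big)^{-1/3}.
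\]
Then $\lambda(A_5)=1/6$, and $\lambda(L)=B(L)/|L|$ for the other groups. Proposition \ref{simple} says that the proportion $(\beta/|L|)^k$ of good lifts is at most $\lambda(L)$ when $k=1$, and at most $(v(L)\lambda(L))^k$ when $k\ge2$.

A reduction to cosets of one simple factor appears in \cite{Lu}. The next lemma obtains a saving from every factor.

\begin{lem}\label{socle}
Let $N=L_1\times\dots\times L_n\unlhd G$, with each $L_i$ nonabelian simple, and let $x_0,y_0\in G$. Let $w(x_0)$ be the product of the numbers $v(L_i)$ over the factors not normalized by $x_0$. Then the proportion of good pairs in $Nx_0\times Ny_0$ is at most $w(x_0)\prod_i\lambda(L_i)$.
\end{lem}

\begin{proof}
Let $(x,y)$ be uniform in $Nx_0\times Ny_0$. The $2n$ isomorphisms $L_i\to L_i^x$ and $L_i\to L_i^y$ induced by $x$ and $y$ are independent. Each is a uniformly random inner automorphism followed by a fixed isomorphism.

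The free group $\Phi$ on $\xi,\eta$ acts on the set of factors through $x_0,y_0$. Consider an orbit of length $k$ and a factor $L$ in it. The stabilizer $\Phi_L$ is free of rank $k+1$. Evaluating words at $(x,y)$ gives a homomorphism $\psi:\Phi_L\to\Aut(L)$, and the induced homomorphism to $\Out(L)$ does not depend on $(x,y)$.

Choose a spanning tree of the Schreier graph of the orbit, and condition on the isomorphisms attached to its edges. The Schreier generators correspond to the other $k+1$ edges, and each passes exactly once through its own edge. So their images are independent and uniform in their cosets of $L$. This means that $\psi$ is uniform among the $|L|^{k+1}$ homomorphisms inducing the given one. Hence the images of \emph{any} free basis of $\Phi_L$ are independent and uniform in their cosets.

By the Euclidean algorithm, carried out with Nielsen moves, $\Phi_L$ has a free basis $\xi_1,\dots,\xi_k,\eta_0$ in which every $\xi_j$ has exponent sum zero in $\eta$. The $\xi_j$ then lie in the normal closure of $\xi$ in $\Phi$. Consequently, if $(x,y)$ is good, so is $(\psi(\xi_1),\dots,\psi(\xi_k),\psi(\eta_0))$.

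These events are independent for different orbits, and their probabilities are bounded by Proposition \ref{simple}. A factor not normalized by $x_0$ lies in an orbit with $k\ge2$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $|G|$. By Proposition \ref{solv} we may assume that $R(G)=1\ne G$. Let $N=L_1\times\dots\times L_n$ be the socle of $G$. Put $\bar G=G/N$, $\bar F=F(\bar G)$ and $\bar R=R(\bar G)$, and define
\[
\chi(x)=\varphi_{\bar R}(x)\spr_{\bar G/\bar R}(x\bar R)\qquad(x\in\bar G).
\]
This function is constant on the cosets of $\bar F$. By Proposition \ref{solv} and induction, $\chi(x)\ge\spr_{\bar G}(x)$ and the mean of $\chi$ is at most $|\bar G:\bar F|^{-1/3}$. Good pairs of $G$ map to good pairs of $\bar G$, so Lemma \ref{socle} gives
\begin{equation}\label{last}
\spr(G)\le\Big(\prod_i\lambda(L_i)\Big)\frac1{|\bar G|}\sum_{x\in\bar G}\chi(x)w(x).
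\end{equation}

Let $T\le S_n$ be the permutation group induced by $\bar F$ on the factors. Since $C_G(N)=1$, we have $|\bar F|\le|T|\prod_io(L_i)$. Write $v_i=v(L_i)$. Then
\[
w(x)=\sum_\Delta\ \prod_{i\in\Delta}v_i\prod_{i\notin\Delta}(1-v_i),
\]
where $\Delta$ runs over the subsets of $\{1,\dots,n\}$ that contain every point moved by $x$.

A nilpotent permutation group of degree $m\geq 1$ has order at most $2^{m-1}$ \cite{Di}. So a coset of $T$ contains at most $2^{|\Delta|}$ permutations supported on $\Delta$, and the sum of $w$ over that coset is at most $P=\prod_i(1+v_i)$. Since also $w\le1$, the mean of $w$ on any coset of $\bar F$ is at most $\min(1,P/|T|)\le(P/|T|)^{1/3}$. Now (\ref{last}) yields
\[
\spr(G)\le\Big(|N|\,|T|\,|\bar G:\bar F|\prod_io(L_i)\Big)^{-1/3}\le|G|^{-1/3},
\]
as required.

For the second statement, let $H_0=\mathbb F_3^2\rtimes Q$, where $Q$ is a Sylow $2$-subgroup of $GL_2(3)$. Let $m$ be a power of $2$, and let $H$ be the wreath product of $H_0$ with a Sylow $2$-subgroup of $S_m$. Then $|H|=288^m/2$ and $O_2(H)=1$, so $H$ has a faithful completely reducible module $V$ over $\mathbb F_2$. The group $G=V\rtimes H$ has $F(G)=V$. By Lemma \ref{casolo},
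\[
\spr(G)\ge|G|_2/|G|=9^{-m}.
\]
Letting $m\to\infty$ rules out every exponent greater than $\log9/\log288$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gap}]
Section \ref{rankone} gives $\spr(A_5)=1/6$ and $\spr(PSL_2(7))=2/21$. In $S_5$, the elements of prime power order contribute $8+3+5-2=14$ to $\sum_x\spr_{S_5}(x)$, by Lemma \ref{casolo}. For each of the $20$ elements $x$ of order $6$, the subnormalizer is the normalizer of $\langle x\rangle$, of order $12$. Hence $\spr(S_5)=16/120=2/15$.

Let $G$ be nonsolvable with $\spr(G)>2/21$, and let $R=R(G)$. Then $\spr(G/R)>2/21$, so $|G/R|<1158$ by Theorem \ref{main}. The socle of $G/R$ is therefore $PSL_2(q)$ with $q\in\{5,7,8,9,11,13\}$. For the last five values, Section \ref{rankone} bounds $\spr(G/R)$ by
\[
\frac{16}{168},\quad\frac{32}{504},\quad\frac{22}{360},\quad\frac{44}{660},\quad\frac{52}{1092},
\]
and none of these exceeds $2/21$. This proves (ii).

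For (i) we may now assume that $G/R\simeq A_5$. If $R=Z_\infty(G)$, then a subgroup of $G$ is nilpotent exactly when its image in $G/R$ is, and $\spr(G)=1/6$. If $R$ is not nilpotent, Proposition \ref{solv} gives $\spr(G)\le2^{-1/3}/6<2/15$.

In the remaining case $R=F(G)$, and $G/R$ acts faithfully on some $p$-chief factor contained in $R$. Then $\varphi_R(x)\le1/2$ unless $xR$ is a $p$-element. The values of $\spr_{A_5}$ add up to $10$, and by Lemma \ref{casolo} the $p$-elements contribute $|A_5|_p\le5$ to this sum. By Proposition \ref{solv}(i),
\[
\spr(G)\le\frac{5+5/2}{60}=\frac18<\frac2{15}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} T.C. Burness and M. Giudici, \emph{Classical groups, derangements and primes}, Cambridge University Press, 2016.

\bibitem{Ca1} C. Casolo, \emph{Subnormalizers in finite groups}, Comm. Algebra \textbf{18} (1990), 3791--3818.

\bibitem{Ca2} C. Casolo, \emph{On the subnormalizer of a $p$-subgroup}, J. Pure Appl. Algebra \textbf{77} (1992), 231--238.

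\bibitem{At} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DM} D.I. Deriziotis and G.O. Michler, \emph{Character table and blocks of finite simple triality groups ${}^3D_4(q)$}, Trans. Amer. Math. Soc. \textbf{303} (1987), 39--70.

\bibitem{Di} J.D. Dixon, \emph{The Fitting subgroup of a linear solvable group}, J. Austral. Math. Soc. \textbf{7} (1967), 417--424.

\bibitem{Gh1} P. Gheri, \emph{Subnormalizers and the degree of nilpotence in finite groups}, Proc. Amer. Math. Soc. (2020), doi:10.1090/proc/15080.

\bibitem{Gh2} P. Gheri, \emph{Subnormalizers and solvability in finite groups}, arXiv:2007.03554.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{GR} R.M. Guralnick and G.R. Robinson, \emph{On the commuting probability in finite groups}, J. Algebra \textbf{300} (2006), 509--528.

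\bibitem{GW} R.M. Guralnick and J.S. Wilson, \emph{The probability of generating a finite soluble group}, Proc. London Math. Soc. \textbf{81} (2000), 405--427.

\bibitem{Gu} W.H. Gustafson, \emph{What is the probability that two group elements commute?}, Amer. Math. Monthly \textbf{80} (1973), 1031--1034.

\bibitem{Is} I.M. Isaacs, \emph{Large orbits in actions of nilpotent groups}, Proc. Amer. Math. Soc. \textbf{127} (1999), 45--50.

\bibitem{KR} R. Kn\"orr and G.R. Robinson, \emph{Some remarks on a conjecture of Alperin}, J. London Math. Soc. \textbf{39} (1989), 48--60.

\bibitem{Lu} A. Lucchini, \emph{Characterizing finite solvable groups through the nilpotency probability}, arXiv:2604.04534.

\bibitem{MW} O. Manz and T.R. Wolf, \emph{Representations of solvable groups}, Cambridge University Press, 1993.

\bibitem{Sh} K. Shinoda, \emph{The conjugacy classes of the finite Ree groups of type $(F_4)$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{22} (1975), 1--15.

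\bibitem{Wi} J.S. Wilson, \emph{The probability of generating a nilpotent subgroup of a finite group}, Bull. London Math. Soc. \textbf{40} (2008), 568--580.

\end{thebibliography}

\end{document}
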